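\documentclass[10pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\pj}{\mathrm{p}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
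\newcommand{\ra}{\rangle}

\begin{document}

\title[Hamilton--Jacobi equations from spin glasses]{Hamilton--Jacobi equations from spin glasses by extension and restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamilton--Jacobi equation associated with mean-field spin glasses is posed on an infinite-dimensional cone of increasing matrix-valued paths. Chen and Xia proved that it has a unique Lipschitz viscosity solution, that this solution is the limit of finite-dimensional approximations, and that it is given by the Hopf--Lax or the Hopf formula under convexity assumptions. We give a short proof of this theorem under the same hypotheses. We extend the initial condition off the cone while keeping its gradient in a fixed convex set, solve the equation on Euclidean spaces, and restrict the solutions. The proof needs neither an existence theory on finite-dimensional cones nor a biconjugation identity on cones.
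\end{abstract}

\maketitle

\section{Introduction}

Mourrat \cite{M22,M21,M23} proposed to describe the limit free energy of a mean-field spin glass by a Hamilton--Jacobi equation on a space of monotone probability measures. In terms of quantile functions, the Cauchy problem reads
\begin{align}\label{e.HJ}
    \partial_t f-\int_0^1\xi(\nabla f)=0\quad\text{on }\R_+\times\C,\qquad f(0,\cdot)=\psi.
\end{align}
Here $\R_+=[0,\infty)$, the function $\xi$ is the covariance of the model, and $\C$ is the cone of square-integrable increasing paths from $[0,1)$ to the positive semi-definite $D\times D$ matrices. This cone has no interior point in $L^2$. Chen and Xia \cite{CX} defined viscosity solutions of \eqref{e.HJ} and proved the following result, whose precise form is Theorem~\ref{t.main} below.

\begin{theorem}[{\cite[Theorems~1.1 and~4.7]{CX}}]\label{t.informal}
Under the monotonicity and Lipschitz conditions on $\xi$ and $\psi$ that hold in spin glass models, \eqref{e.HJ} has a unique Lipschitz viscosity solution $f$. In addition,
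\begin{enumerate}
    \item the solutions of the projected equations on finite-dimensional cones converge to $f$;
    \item the Hopf--Lax formula holds when $\xi$ is convex on positive semi-definite matrices;
    \item the Hopf formula holds when $\psi$ is convex.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. The argument in \cite{CX} stays on cones throughout. It relies on the companion work \cite{CXcone} for existence on finite-dimensional cones, the treatment of their boundaries, the propagation of monotonicity and Lipschitz bounds, and versions of the two formulas on cones. These versions in turn require a Fenchel--Moreau identity on cones, proved in \cite[Appendix~B]{CX}.

We avoid all of this by leaving the cone. Let $\cK$ be the set of paths in $\C$ bounded by $1$, and let $\sigma$ be its support function. The hypotheses on $\psi$ amount to the single inequality
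\begin{align*}
    \psi(\mu)-\psi(\nu)\leq\sigma(\mu-\nu).
\end{align*}
An infimal convolution with $\sigma$ extends $\psi$ to all of $L^2$, preserving this inequality and, when present, convexity. We then solve the equation on entire finite-dimensional subspaces, where the classical theory and the classical formulas apply. By translation invariance, the inequality persists in time. Hence, gradients stay in $\cK$, and the nonlinearity can be changed freely outside $\cK$. Since $\cK$ is uniformly close to these subspaces, the solutions converge. To return to the cone, we observe that a solution of an equation with a monotone nonlinearity remains a solution when restricted to any translate of the cone.

In Section~\ref{s.cones}, we prove this restriction property and one comparison principle, which serves in every dimension. In Section~\ref{s.paths}, we extend the initial condition and construct the solution. In Section~\ref{s.spin}, we state and prove the main result. Beyond basic real and convex analysis, we quote two results: the classical theory on Euclidean spaces (Theorem~\ref{t.classical}) and Stegall's variational principle (Theorem~\ref{t.stegall}). No result of \cite{CX,CXcone} is assumed.

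\subsection{Related works}

Theorem~\ref{t.informal} is an input to recent work on the free energy of non-convex models \cite{CIM,BM,CHI}, where it is quoted from \cite{CX}. We are not aware of another proof of it.

The closest precedent for leaving the cone is the work of Chen \cite{C}. Taking Theorem~\ref{t.informal} as known, he derives an envelope representation of the solution, and for this he uses a $C^1$ extension of the initial condition from a finite-dimensional cone to the whole space. As explained there, that extension is not controlled outside the cone as the dimension grows. Ours is the extension of McShane \cite{McS} with the distance replaced by $\sigma$, and it is independent of the dimension. The idea of confining gradients to a closed convex set by a non-differential criterion, and of propagating this constraint in time, is used by Dominguez and Mourrat \cite{DM} for a related equation.

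That a monotone nonlinearity makes boundary conditions unnecessary goes back to \cite{CN,Sou} and is the basis of \cite{CXcone}. In those works, a singular barrier pushes contact points into the domain. Our solutions are already defined around the cone, so the standard penalization by the squared distance suffices.

Several other ingredients are not new, although we include their proofs. Comparing solutions along nested partitions is the strategy of \cite{M21,CX}. The use of Stegall's principle in the doubling of variables follows \cite{CL85,CX}. In Lemma~\ref{l.H}, the regularization is that of \cite[Proposition~6.8]{M23}, and the properties of the nonlinearity are obtained as in \cite[Lemma~4.6]{CX}. The two averaging inequalities with which we pass to the limit in the formulas are also used for this purpose in \cite{CX}.

\subsection{General setting and definitions}\label{s.setting}

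Let $\cH$ be a separable Hilbert space, and let $\C\subset\cH$ be a closed convex cone with dense linear span. We allow $\C=\cH$. The dual cone is
\begin{align*}
    \C^*=\{x\in\cH:\la x,y\ra\geq0\text{ for all }y\in\C\}.
\end{align*}
We write $x\preceq y$ if $y-x\in\C^*$. A function $g$ is \textit{$\C^*$-increasing} if $g(x)\leq g(y)$ whenever $x\preceq y$ in its domain.

Let $\cD\subset\cH$ be an open set or a translate of $\C$. A function $\phi:(0,\infty)\times\cD\to\R$ is \textit{smooth} if there is a continuous map $(\partial_t\phi,\nabla\phi)$, with values in $\R\times\cH$, such that at every $(t,x)$,
\begin{align*}
    \phi(s,y)=\phi(t,x)+\partial_t\phi(t,x)(s-t)+\la\nabla\phi(t,x),y-x\ra+O\left(|s-t|^2+|y-x|_\cH^2\right).
\end{align*}
This map is unique because the span of $\C$ is dense.

\begin{definition}[Viscosity solutions]\label{d.vs}
Let $\H:\cH\to\R$ be continuous. A continuous $u:\R_+\times\cD\to\R$ is a \textit{subsolution} of $\HJ(\cH,\cD,\H)$ if, for every smooth $\phi$, we have $\partial_t\phi\leq\H(\nabla\phi)$ at every local maximum of $u-\phi$ relative to $(0,\infty)\times\cD$. It is a \textit{supersolution} if $\partial_t\phi\geq\H(\nabla\phi)$ at every local minimum, and a \textit{solution} if it is both. It solves $\HJ(\cH,\cD,\H;g)$ if moreover $u(0,\cdot)=g$ on $\cD$.
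\end{definition}

Functions defined on larger sets are restricted without change of notation. At a local maximum or minimum $(t,x)$, we can replace $\phi$ by its first-order Taylor polynomial plus or minus a large multiple of $|s-t|^2+|y-x|_\cH^2$. So, we may assume that $\phi$ is defined everywhere and that the extremum is strict. In particular, Definition~\ref{d.vs} is the usual one on open subsets of Euclidean spaces.

\section{Equations on general cones}\label{s.cones}

In this section, $\cH$ and $\C$ are as in Section~\ref{s.setting}.

\subsection{Classical results}

For existence and uniqueness in the next statement, see \cite{CL86}. For the two formulas, see \cite{BE} or \cite[Section~3.4]{DMbook}.

\begin{theorem}[Equations on Euclidean spaces]\label{t.classical}
Let $\cH$ be finite-dimensional, $\H:\cH\to\R$ be locally Lipschitz, and $g:\cH\to\R$ be Lipschitz. Then, $\HJ(\cH,\cH,\H;g)$ has a unique Lipschitz solution $u$, and $\partial_tu=\H(\nabla u)$ almost everywhere. If $\H$ is convex, then
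\begin{align}\label{e.HL_classical}
    u(t,x)=\sup_{y\in\cH}\inf_{p\in\cH}\left\{g(x+y)-\la y,p\ra+t\H(p)\right\}.
\end{align}
If $g$ is convex, then
\begin{align}\label{e.Hopf_classical}
    u(t,x)=\sup_{p\in\cH}\inf_{y\in\cH}\left\{g(y)+\la x-y,p\ra+t\H(p)\right\}.
\end{align}
\end{theorem}

\subsection{Restriction of solutions}

\begin{lemma}[Restriction]\label{l.restrict}
Let $\cH$ be finite-dimensional, $\H:\cH\to\R$ be continuous and $\C^*$-increasing, and $\cD$ be an open set containing $z+\C$ for some $z\in\cH$. Then, every solution $u$ of $\HJ(\cH,\cD,\H)$ is a solution of $\HJ(\cH,z+\C,\H)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest-point projection onto $z+\C$, and set $\theta(y)=|y-\pi(y)|_\cH^2$. This function has the Lipschitz gradient $\nabla\theta(y)=2(y-\pi(y))$. For $c\in\C$, we have $\pi(y)+c\in z+\C$ and thus $\la y-\pi(y),c\ra\leq0$. In other words, $\nabla\theta\preceq0$.

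Suppose that $u-\phi$ has a strict local maximum at $(t,x)$ relative to $(0,\infty)\times(z+\C)$, with $\phi$ defined everywhere. Let $(t_n,x_n)$ maximize $u-\phi-n\theta$ over a small closed ball in $(0,\infty)\times\cD$ centered at $(t,x)$. Since
\begin{align*}
    (u-\phi)(t_n,x_n)-n\theta(x_n)\geq(u-\phi)(t,x),
\end{align*}
we have $\theta(x_n)\to0$, and then $(t_n,x_n)\to(t,x)$ by strictness. For large $n$, the point $(t_n,x_n)$ is interior to the ball, so at this point
\begin{align*}
    \partial_t\phi\leq\H(\nabla\phi+n\nabla\theta)\leq\H(\nabla\phi).
\end{align*}
We conclude by sending $n\to\infty$. At a minimum, we minimize $u-\phi+n\theta$ and obtain $\partial_t\phi\geq\H(\nabla\phi-n\nabla\theta)\geq\H(\nabla\phi)$ in the same way.
\end{proof}

\subsection{Comparison principle}

\begin{theorem}[Stegall \cite{St}]\label{t.stegall}
Let $B$ be a nonempty closed bounded convex subset of a Hilbert space, and let $\Phi:B\to\R$ be upper semicontinuous and bounded above. Then, there are continuous linear forms $\lambda$ of arbitrarily small norm such that $\Phi+\lambda$ attains its maximum on $B$.
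\end{theorem}

\begin{proposition}[Comparison principle]\label{p.comp}
Let $\cD$ be a translate of $\C$, let $\H:\cH\to\R$ be $L$-Lipschitz, and let $\eps\geq0$. Suppose that $u$ and $v$ are Lipschitz, and are respectively a subsolution and a supersolution of $\HJ(\cH,\cD,\H)$. If $u(0,x)-v(0,x)\leq\eps|x|_\cH$ on $\cD$, then
\begin{align*}
    u(t,x)-v(t,x)\leq\eps\left(|x|_\cH+Lt\right),\quad\forall(t,x)\in\R_+\times\cD.
\end{align*}
\end{proposition}

\begin{proof}
It suffices to show, for every $\delta>0$, that $u-v$ is bounded above by
\begin{align*}
    w(t,x)=(\eps+\delta)\left(\left(\delta^2+|x|_\cH^2\right)^{\frac12}+Lt\right)+\delta(t+t^2).
\end{align*}
Note that $\partial_tw-L|\nabla w|_\cH\geq\delta$. Suppose that $u-v-w$ takes a value $2m>0$. For $\alpha>0$ and points $z=(t,x)$, $z'=(t',x')$ of $\R_+\times\cD$, set
\begin{align*}
    \Phi(z,z')=u(z)-v(z')-w(z)-\frac\alpha2|z-z'|^2.
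\end{align*}
If $\Lambda>0$ is a Lipschitz constant for $u$ and $v$, the hypothesis at time zero gives
\begin{align*}
    \Phi(z,z')\leq2\Lambda t-\delta t^2-\delta|x|_\cH+\Lambda|z-z'|-\frac\alpha2|z-z'|^2.
\end{align*}
Hence, $\Phi$ is bounded above and the set $\{\Phi\geq m\}$ is bounded. On this set, $|z-z'|$ tends to zero uniformly as $\alpha\to\infty$, and $2\Lambda t\geq m-\Lambda|z-z'|$. We can thus fix $\alpha$ so that $t,t'>0$ on it.

We apply Theorem~\ref{t.stegall} on the intersection of $(\R_+\times\cD)^2$ with a closed ball whose interior contains $\{\Phi\geq m\}$. Let $\eta$ be the norm of $\lambda$ and $(z,z')$ be the maximizer. Since $\Phi$ takes the value $2m$, the maximizer lies in $\{\Phi\geq m\}$ when $\eta$ is small. It is therefore a local maximum relative to $((0,\infty)\times\cD)^2$. Writing $(a,p)=\alpha(z-z')$ and testing $u$ at $z$ and $v$ at $z'$, we get
\begin{align*}
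    a+\partial_tw(z)-\H(p+\nabla w(z))\leq(1+L)\eta,\qquad a-\H(p)\geq-(1+L)\eta.
\end{align*}
Subtracting gives $\delta\leq2(1+L)\eta$, which is false for small $\eta$.
\end{proof}

\section{Equations on the cone of increasing paths}\label{s.paths}

Let $\S^D$ be the space of symmetric $D\times D$ matrices with inner product $a\cdot b=\tr(ab)$, ordered by the cone $\S^D_+$ of positive semi-definite matrices. For $a\in\S^D_+$, we have $|a|\leq\tr(a)\leq\sqrt D|a|$. From now on,
\begin{align*}
    \cH=L^2([0,1);\S^D),\qquad\C=\left\{\mu\in\cH:\mu\text{ is $\S^D_+$-valued, increasing and right-continuous}\right\}.
\end{align*}
We also set
\begin{align*}
    \cK=\{\rho\in\C:|\rho|_{L^\infty}\leq1\},\qquad\sigma(\kappa)=\sup_{\rho\in\cK}\la\rho,\kappa\ra,\quad\forall\kappa\in\cH.
\end{align*}
The function $\sigma$ is subadditive and positively homogeneous, and
\begin{align}\label{e.sigma}
    0\leq\sigma(\kappa)\leq|\kappa|_{L^1}\leq|\kappa|_\cH,\qquad\sigma(\kappa)=0\quad\text{if }\kappa\preceq0.
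\end{align}
The initial condition $\psi:\C\to\R$ is always assumed to satisfy the following:
\begin{align}\label{e.psi}
    \text{$\psi$ is $\C^*$-increasing, and }|\psi(\mu)-\psi(\nu)|\leq|\mu-\nu|_{L^1}\text{ for all }\mu,\nu\in\C.
\end{align}

\subsection{Preliminaries}

We denote by $j$ the partition of $[0,1)$ into $|j|$ half-open intervals of equal length, and write $j\subset j'$ if $j'$ refines $j$. Let $\cH^j\subset\cH$ be the subspace of functions that are constant on each interval of $j$. The orthogonal projection $\pj_j$ onto $\cH^j$ averages over each interval, and $\pj_j\kappa\to\kappa$ as $|j|\to\infty$. We set
\begin{align*}
    \C^j=\C\cap\cH^j=\pj_j\C,\qquad\cK^j=\cK\cap\cH^j=\pj_j\cK,
\end{align*}
and denote by $\mathring\C^j$ the interior of $\C^j$ in $\cH^j$, which is nonempty. Since $\pj_j$ is self-adjoint and maps $\C$ onto $\C^j$, it preserves $\preceq$, and the dual cone of $\C^j$ in $\cH^j$ is $(\C^j)^*=\C^*\cap\cH^j$. By the bipolar theorem, the dual cone of $(\C^j)^*$ is $\C^j$.

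For a function $f_j$ on $\R_+\times\C^j$, we write $f_j^\uparrow(t,\mu)=f_j(t,\pj_j\mu)$ for $\mu\in\C$. These are the objects of \cite{CX}, up to the isometry that identifies a step function with the list of its values.

\begin{lemma}[Averaging]\label{l.average}
We have $\pj_j\mu\preceq\mu$ for every $\mu\in\C$, and $|\rho-\pj_j\rho|_\cH\leq\eps_j$ for every $\rho\in\cK$, where $\eps_j=\sqrt{D/|j|}$.
\end{lemma}

\begin{proof}
For $\mu,\rho\in\C$, summing over the intervals $I$ of $j$, we have
\begin{align*}
    \la\mu-\pj_j\mu,\rho\ra=\frac{|j|}2\sum_I\int_I\int_I(\mu(s)-\mu(s'))\cdot(\rho(s)-\rho(s'))\,\d s\,\d s'.
\end{align*}
The integrand is nonnegative, which gives the first claim. For $\mu=\rho\in\cK$, the left-hand side is $|\rho-\pj_j\rho|_\cH^2$. The right-hand side is at most $|j|^{-1}\sum_Io_I^2$, where $o_I$ is the oscillation of $\tr(\rho)$ on $I$. Since $\sum_Io_I\leq\sqrt D$, the second claim follows.
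\end{proof}

\begin{lemma}[Gradients]\label{l.gradient}
\leavevmode
\begin{enumerate}
    \item\label{i.contact} Let $g$ be defined on an open subset of $\cH^j$, $\C^*$-increasing, and $R$-Lipschitz for the $L^1$ norm. If $g-\phi$ has a local extremum at $x$ and $\phi$ is differentiable at $x$, then $\nabla\phi(x)\in R\cK^j$. In particular, $\nabla g\in R\cK^j$ almost everywhere.
    \item\label{i.mean} Let $g:\C^j\to\R$ be Lipschitz, with $\nabla g$ almost everywhere in a set $A\subset\cH^j$. Then, $g(x)-g(y)\leq\sup_{p\in A}\la p,x-y\ra$ for all $x,y\in\C^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{i.contact}. Set $p=\nabla\phi(x)$ and let $y\in\cH^j$. As $s\downarrow0$, the quantity $s\la p,y\ra+o(s)$ is at least $g(x+sy)-g(x)$ in the case of a maximum, and at least $g(x)-g(x-sy)$ in the case of a minimum. Hence, $\la p,y\ra\geq-R|y|_{L^1}$ for all $y$, and $\la p,y\ra\geq0$ for $y\in(\C^j)^*$. These mean that $|p|_{L^\infty}\leq R$ and $p\in\C^j$. For the last claim, take $\phi=g$ and use Rademacher's theorem.

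Part~\eqref{i.mean}. By Fubini's theorem, for almost every $z\in\mathring\C^j$, the gradient exists and lies in $A$ at almost every point of the segment from $y+z$ to $x+z$. We integrate along this segment and send $z\to0$.
\end{proof}

\subsection{Extension of the initial condition}

\begin{lemma}[Extension]\label{l.extension}
The formula
\begin{align*}
    \Psi(\kappa)=\inf_{\nu\in\C}\left\{\psi(\nu)+\sigma(\kappa-\nu)\right\}
\end{align*}
defines a function $\Psi:\cH\to\R$ that equals $\psi$ on $\C$, is convex if $\psi$ is convex, and satisfies
\begin{align}\label{e.Psi}
    \Psi(\kappa)-\Psi(\iota)\leq\sigma(\kappa-\iota),\quad\forall\kappa,\iota\in\cH.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e.psi} and the two parts of Lemma~\ref{l.gradient}, we have $\psi(\mu)-\psi(\nu)\leq\sigma(\mu-\nu)$ for $\mu,\nu\in\C^j$. By projecting and sending $|j|\to\infty$, we get the same for $\mu,\nu\in\C$. This says that $\Psi=\psi$ on $\C$. The subadditivity of $\sigma$ gives $\Psi(\kappa)\leq\Psi(\iota)+\sigma(\kappa-\iota)$. Since $\Psi(0)$ is finite, so is $\Psi$ everywhere, and \eqref{e.Psi} holds. If $\psi$ is convex, then $\Psi$ is the infimum over $\nu$ of a jointly convex function of $(\kappa,\nu)$, and is thus convex.
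\end{proof}

\subsection{Convergence of approximations}\label{s.convergence}

Fix an $L$-Lipschitz function $\H:\cH\to\R$. Let $u_j$ be the Lipschitz solution of $\HJ(\cH^j,\cH^j,\H;\Psi)$ given by Theorem~\ref{t.classical}, and let $f_j$ be its restriction to $\R_+\times\C^j$.

\begin{lemma}[Changing the nonlinearity]\label{l.change}
Each $u_j(t,\cdot)$ is $\C^*$-increasing, and the functions $u_j$ are Lipschitz uniformly in $j$. Moreover, $u_j$ solves $\HJ(\cH^j,\cH^j,\sF)$ for every continuous $\sF:\cH^j\to\R$ that equals $\H$ on $\cK^j$.
\end{lemma}

\begin{proof}
For $y\in\cH^j$, the function $(t,x)\mapsto u_j(t,x+y)-\sigma(y)$ solves the same equation as $u_j$. By \eqref{e.Psi}, it lies below $u_j$ at time zero. Proposition~\ref{p.comp} then gives
\begin{align*}
    u_j(t,x+y)-u_j(t,x)\leq\sigma(y).
\end{align*}
In view of \eqref{e.sigma}, $u_j(t,\cdot)$ is $\C^*$-increasing and $1$-Lipschitz for the $L^1$ norm. By Lemma~\ref{l.gradient}~\eqref{i.contact}, Definition~\ref{d.vs} only evaluates the nonlinearity on $\cK^j$, which proves the last claim. We also get $|\partial_tu_j|=|\H(\nabla u_j)|\leq|\H(0)|+L$ almost everywhere, which completes the Lipschitz bound.
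\end{proof}

\begin{proposition}[Convergence to a solution]\label{p.limit}
There is a Lipschitz function $f:\R_+\times\C\to\R$ such that, for every $j$,
\begin{align}\label{e.rate}
    \big|f_j^\uparrow(t,\mu)-f(t,\mu)\big|\leq\eps_j\left(|\mu|_\cH+Lt\right),\quad\forall(t,\mu)\in\R_+\times\C.
\end{align}
It solves $\HJ(\cH,\C,\sF;\psi)$ for every continuous $\C^*$-increasing $\sF:\cH\to\R$ that equals $\H$ on $\cK$.
\end{proposition}

\begin{proof}
Step~1. We prove the convergence. For $j\subset j'$, the function $v(t,x)=u_j(t,\pj_jx)$ solves $\HJ(\cH^{j'},\cH^{j'},\H)$. Indeed, suppose that $v-\phi$ has a local extremum at $(t,x)$. Since $v$ is constant in the directions orthogonal to $\cH^j$, we have $\nabla\phi(t,x)\in\cH^j$. So, $(s,y)\mapsto\phi(s,x-\pj_jx+y)$ is a test function for $u_j$ at $(t,\pj_jx)$ with the same differential.

By \eqref{e.Psi} and Lemma~\ref{l.average}, the initial conditions of $v$ and $u_{j'}$ satisfy
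\begin{align*}
    |\Psi(\pj_jx)-\Psi(x)|\leq\sup_{\rho\in\cK}|\la\rho-\pj_j\rho,x\ra|\leq\eps_j|x|_\cH.
\end{align*}
Applying Proposition~\ref{p.comp} in both directions and taking $x=\pj_{j'}\mu$, we get
\begin{align*}
    \big|f_j^\uparrow(t,\mu)-f_{j'}^\uparrow(t,\mu)\big|\leq\eps_j\left(|\mu|_\cH+Lt\right).
\end{align*}
Any two partitions have a common refinement. Hence, $f_j^\uparrow$ converges as $|j|\to\infty$ to a function $f$ satisfying \eqref{e.rate}. It is Lipschitz by Lemma~\ref{l.change}, and $f(0,\mu)=\lim\psi(\pj_j\mu)=\psi(\mu)$.

Step~2. We verify the equation. Suppose that $f-\phi$ has a local maximum at $(t,\mu)\in(0,\infty)\times\C$. After adding a quadratic term to $\phi$, we can find $r\in(0,t)$ such that
\begin{align}\label{e.strict}
    (f-\phi)(s,\nu)\leq(f-\phi)(t,\mu)-|s-t|^2-|\nu-\mu|_\cH^2
\end{align}
for all $(s,\nu)\in\R\times\C$ at distance at most $r$ from $(t,\mu)$. Those points that also satisfy $\nu\in\mu+\C^j$ form a compact set containing $(t,\mu)$. Let $(t_j,\mu_j)$ maximize $f_j^\uparrow-\phi$ over this set. By \eqref{e.rate} and \eqref{e.strict},
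\begin{align*}
    |t_j-t|^2+|\mu_j-\mu|_\cH^2=O(\eps_j).
\end{align*}
So, for large $|j|$, the function
\begin{align*}
    (s,y)\mapsto u_j(s,y)-\phi(s,\mu-\pj_j\mu+y)
\end{align*}
has a local maximum at $(t_j,\pj_j\mu_j)$ relative to $(0,\infty)\times(\pj_j\mu+\C^j)$. By Lemmas~\ref{l.change} and~\ref{l.restrict}, $u_j$ solves $\HJ(\cH^j,\pj_j\mu+\C^j,\sF)$. Therefore,
\begin{align*}
    \partial_t\phi(t_j,\mu_j)\leq\sF\left(\pj_j\nabla\phi(t_j,\mu_j)\right).
\end{align*}
The differential of $\phi$ is continuous, and the contractions $\pj_j$ converge pointwise to the identity. Sending $|j|\to\infty$, we obtain $\partial_t\phi(t,\mu)\leq\sF(\nabla\phi(t,\mu))$. Local minima are treated symmetrically.
\end{proof}

\section{Application to the spin glass equation}\label{s.spin}

\subsection{Definition of solutions}

We recall the definitions of \cite[Section~4]{CX}. A function $g:\S^D_+\to\R$ is \textit{proper} if, for all $a,b,c\in\S^D_+$, we have $g(a)\leq g(a+b)$ and
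\begin{align}\label{e.proper}
    g(a+b)+g(a+c)\leq g(a)+g(a+b+c).
\end{align}
Throughout this section, we assume the following:
\begin{align}\label{e.xi}
    \text{$\xi:\R^{D\times D}\to\R$ is locally Lipschitz, and its restriction to $\S^D_+$ is proper.}
\end{align}
We write $\bxi(\kappa)=\int_0^1\xi(\kappa(s))\,\d s$ for bounded $\kappa\in\cH$. A \textit{regularization} of $\xi$ is a Lipschitz proper function $\bar\xi:\S^D_+\to\R$ that equals $\xi$ on $\{a\in\S^D_+:|a|\leq1\}$ and is convex whenever $\xi$ is convex on $\S^D_+$. Its associated nonlinearity is
\begin{align}\label{e.H}
    \H(\kappa)=\inf\left\{\int_0^1\bar\xi(\mu(s))\,\d s:\ \mu\in\C,\ \kappa\preceq\mu\right\},\quad\forall\kappa\in\cH.
\end{align}

\begin{definition}[{\cite[Definition~4.3]{CX}}]\label{d.spin}
A \textit{viscosity subsolution} (respectively, \textit{supersolution}) of the equation in \eqref{e.HJ} is a subsolution (respectively, supersolution) of $\HJ(\cH,\C,\H)$, where $\H$ is associated with some regularization. A \textit{viscosity solution} is a function that is both.
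\end{definition}

\subsection{Properties of the nonlinearity}

\begin{lemma}\label{l.H}
\leavevmode
\begin{enumerate}
    \item\label{i.H} For every regularization $\bar\xi$, the function $\H$ in \eqref{e.H} is finite, Lipschitz and $\C^*$-increasing, and $\H(\mu)=\int_0^1\bar\xi(\mu(s))\,\d s$ for $\mu\in\C$. In particular, $\H=\bxi$ on $\cK$.
    \item\label{i.R} For every $R\geq1$, there is a regularization whose nonlinearity, denoted by $\H_R$, equals $\bxi$ on $R\cK$. In particular, $\bxi$ is $\C^*$-increasing on $\C\cap L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{i.H}. Set $G(\mu)=\int_0^1\bar\xi(\mu(s))\,\d s$ for $\mu\in\C$. At almost every $x\in\C^j$, with values $x_1\leq\dots\leq x_{|j|}$, the gradient of $G$ in $\cH^j$ is the step function with values $\nabla\bar\xi(x_k)$. Since $\bar\xi$ is proper, we have $0\leq b\cdot\nabla\bar\xi(x_k)\leq b\cdot\nabla\bar\xi(x_{k'})$ for $b\in\S^D_+$ and $k\leq k'$. So, this gradient lies in $\C^j$. By Lemma~\ref{l.gradient}~\eqref{i.mean}, $G$ is $\C^*$-increasing on each $\C^j$, and hence on $\C$ by projection and continuity. Therefore, $\H=G$ on $\C$.

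It is clear from \eqref{e.H} that $\H$ is $\C^*$-increasing and at least $\bar\xi(0)$. Given $\kappa,\iota\in\cH$, let $\nu$ be the point of $\C$ nearest to $\kappa-\iota$. Then, $\kappa-\iota\preceq\nu$ and $|\nu|_\cH\leq|\kappa-\iota|_\cH$. If $\mu\in\C$ satisfies $\iota\preceq\mu$, then $\kappa\preceq\mu+\nu$, and thus
\begin{align*}
    \H(\kappa)\leq G(\mu+\nu)\leq G(\mu)+\|\bar\xi\|_{\mathrm{Lip}}|\kappa-\iota|_\cH.
\end{align*}
Taking the infimum over $\mu$ shows that $\H$ is finite and Lipschitz.

Part~\eqref{i.R}. Set $r=R\sqrt D$, let $M$ be a Lipschitz constant for $\xi$ on $T=\{a\in\S^D_+:\tr(a)\leq3r\}$, and define $\ell(a)=\xi(0)+2M(\tr(a)-r)$. On $T$, the function $h=\xi-\ell$ is decreasing for the matrix order. It is nonnegative where $\tr(a)\leq r$ and nonpositive where $\tr(a)\geq2r$. We can thus define $\bar\xi$ consistently by
\begin{align*}
    \bar\xi=\max\{\xi,\ell\}=\ell+h_+\quad\text{on }T,\qquad\bar\xi=\ell\quad\text{on }\{a\in\S^D_+:\tr(a)\geq2r\},
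\end{align*}
where $h_+=\max\{h,0\}$. We have $\bar\xi(a)=\xi(a)$ for $|a|\leq R$. On each of these two overlapping regions, $\bar\xi$ is Lipschitz, increasing, and convex if $\xi$ is. By restricting to segments, we see that the same holds on $\S^D_+$.

It remains to check \eqref{e.proper}. This inequality is additive under subdivision of the parallelogram spanned by $b$ and $c$, so we may assume $\tr(b+c)\leq r$. Then, all four points lie in one region, and we only need to treat $h_+$ on $T$. If $h(a+b)$ and $h(a+c)$ are both positive, then \eqref{e.proper} for $h_+$ follows from \eqref{e.proper} for $h$. Otherwise, $h_+(a+b)+h_+(a+c)\leq h_+(a)$ because $h$ is decreasing.
\end{proof}

\subsection{Proof of the main result}

As in \cite{CX}, a collection of uniform partitions is \textit{good} if it is directed by refinement and its intervals generate the Borel sigma-algebra. Such a collection is infinite, so $|j|\to\infty$ along it. Local uniform convergence means uniform convergence on bounded sets.

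\begin{theorem}[{\cite[Theorem~4.7]{CX}}]\label{t.main}
Assume \eqref{e.psi} and \eqref{e.xi}. Then, \eqref{e.HJ} has a unique Lipschitz viscosity solution $f$ with $f(0,\cdot)=\psi$, and $f$ solves $\HJ(\cH,\C,\H)$ for every regularization. Moreover, the following hold.
\begin{enumerate}
    \item\label{i.approx} For each $j$, the problem $\HJ(\cH^j,\mathring\C^j,\bxi;\psi)$ has a unique solution $f_j$ among Lipschitz functions on $\R_+\times\C^j$ that are $(\C^j)^*$-increasing in space. Along every good collection of partitions, $f_j^\uparrow$ converges locally uniformly to $f$.
    \item\label{i.HL} If $\xi$ is convex on $\S^D_+$, then, for all $(t,\mu)\in\R_+\times\C$,
    \begin{align}\label{e.HL}
        f(t,\mu)=\sup_{\nu\in\C\cap L^\infty}\inf_{\rho\in\C\cap L^\infty}\left\{\psi(\mu+\nu)-\la\nu,\rho\ra+t\bxi(\rho)\right\}.
    \end{align}
    \item\label{i.Hopf} If $\psi$ is convex, then, for all $(t,\mu)\in\R_+\times\C$,
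    \begin{align}\label{e.Hopf}
        f(t,\mu)=\sup_{\rho\in\C\cap L^\infty}\inf_{\nu\in\C\cap L^\infty}\left\{\psi(\nu)+\la\mu-\nu,\rho\ra+t\bxi(\rho)\right\}.
    \end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u_j$, $f_j$ and $f$ be constructed in Section~\ref{s.convergence} from the nonlinearity $\H_1$ of Lemma~\ref{l.H}. By Lemma~\ref{l.H}~\eqref{i.H} and Proposition~\ref{p.limit}, $f$ solves $\HJ(\cH,\C,\H;\psi)$ for every regularization. Hence, Proposition~\ref{p.comp} compares $f$ with any Lipschitz subsolution or supersolution, whichever regularization is used for the latter. This gives uniqueness.

\smallskip

Part~\eqref{i.approx}. By Lemma~\ref{l.change}, $f_j$ is a solution in the stated class, and \eqref{e.rate} gives the convergence. Let $g$ be another solution in this class. Since $\cH^j$ is finite-dimensional, there is $R\geq1$ such that every $g(t,\cdot)$ is $R$-Lipschitz for the $L^1$ norm. By Lemma~\ref{l.gradient}~\eqref{i.contact}, both $g$ and $f_j$ solve $\HJ(\cH^j,\mathring\C^j,\H_R;\psi)$. For $z\in\mathring\C^j$, we have $z+\C^j\subset\mathring\C^j$. So, both solve $\HJ(\cH^j,z+\C^j,\H_R;\psi)$ by Lemma~\ref{l.restrict}. Proposition~\ref{p.comp} gives $g(\cdot,z)=f_j(\cdot,z)$, and then $g=f_j$ by continuity.

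\smallskip

Part~\eqref{i.HL}. For $p\in\cH^j$, set
\begin{align*}
    \sF(p)=\inf\left\{\bxi(\rho):\rho\in\C^j,\ p\preceq\rho\right\}.
\end{align*}
The point of $\C^j$ nearest to $p$ is admissible, and $\bxi\geq\xi(0)$ on $\C^j$, so $\sF$ is finite. It is convex, and hence locally Lipschitz. It equals $\bxi$ on $\C^j$ by Lemma~\ref{l.H}~\eqref{i.R}. By Lemma~\ref{l.change}, $u_j$ is thus given by \eqref{e.HL_classical} with nonlinearity $\sF$. Writing $p=\rho-q$ there, we get
\begin{align*}
    u_j(t,x)=\sup_{y\in\cH^j}\ \inf_{\rho\in\C^j,\ q\in(\C^j)^*}\left\{\Psi(x+y)-\la y,\rho\ra+\la y,q\ra+t\bxi(\rho)\right\}.
\end{align*}
The infimum of $\la y,q\ra$ over $q$ is $0$ if $y\in\C^j$, and $-\infty$ otherwise. Now set
\begin{align*}
    J(\nu)=\inf_{\rho\in\C\cap L^\infty}\left\{t\bxi(\rho)-\la\nu,\rho\ra\right\}\in[-\infty,\infty).
\end{align*}
Jensen's inequality gives $\bxi(\pj_j\rho)\leq\bxi(\rho)$, and so
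\begin{align*}
    J(\pj_j\nu)=\inf_{\rho\in\C^j}\left\{t\bxi(\rho)-\la\nu,\rho\ra\right\}\geq J(\nu).
\end{align*}
Since $\Psi=\psi$ on $\C$, we arrive at
\begin{align*}
    f_j^\uparrow(t,\mu)=\sup_{y\in\C^j}\left\{\psi(\pj_j\mu+y)+J(y)\right\}.
\end{align*}
This exceeds the right-hand side of \eqref{e.HL} by at most $|\mu-\pj_j\mu|_{L^1}$. It is also at least $\psi(\pj_j(\mu+\nu))+J(\nu)$ for every $\nu\in\C\cap L^\infty$. Sending $|j|\to\infty$ in these two bounds proves \eqref{e.HL}.

\smallskip

Part~\eqref{i.Hopf}. For $\rho\in\C\cap L^\infty$, let $A_\rho(t,\mu)$ be the infimum in \eqref{e.Hopf}. Unless it is identically $-\infty$, this is an affine function with differential $(\bxi(\rho),\rho)$. We have $A_\rho(0,\cdot)\leq\psi$ on $\C\cap L^\infty$, and hence on $\C$ by density. Choose $R\geq1$ with $\rho\in R\cK$. If $A_\rho-\phi$ has a local maximum in $(0,\infty)\times\C$, then moving in the directions of $\C$ shows that $\rho\preceq\nabla\phi$ at that point. Therefore,
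\begin{align*}
    \partial_t\phi=\bxi(\rho)=\H_R(\rho)\leq\H_R(\nabla\phi).
\end{align*}
So, $A_\rho$ is a subsolution, and Proposition~\ref{p.comp} gives $A_\rho\leq f$.

For the converse, $\Psi$ is convex by Lemma~\ref{l.extension}, and \eqref{e.Hopf_classical} gives
\begin{align*}
    f_j^\uparrow(t,\mu)=\sup_{p\in\cH^j}\inf_{y\in\cH^j}\left\{\Psi(y)+\la\mu-y,p\ra+t\H_1(p)\right\}.
\end{align*}
If $p\notin\cK^j$, we can separate $p$ from $\cK^j=\pj_j\cK$ to find $y\in\cH^j$ with $\la y,p\ra>\sigma(y)$. Since $\Psi(sy)\leq\Psi(0)+s\sigma(y)$ for $s\geq0$, the infimum is then $-\infty$. If $p\in\cK^j$, we take $y=\pj_j\nu$ with $\nu\in\C\cap L^\infty$. We have $\la y,p\ra=\la\nu,p\ra$, and $\Psi(y)=\psi(\pj_j\nu)\leq\psi(\nu)$ by Lemma~\ref{l.average}. So, the infimum is at most $A_p(t,\mu)$. Hence, $f_j^\uparrow\leq\sup_{\rho\in\cK}A_\rho$, and sending $|j|\to\infty$ completes the proof.
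\end{proof}

\begin{remark}[Uniqueness class on the open cone]
The monotonicity requirement in Theorem~\ref{t.main}~\eqref{i.approx} is implicit in the statement of \cite[Theorem~4.7]{CX}. The uniqueness of $f_j$ there comes from \cite[Theorem~2.2]{CX}, whose class of solutions includes this requirement. It cannot be dropped. For $D=|j|=1$, $\xi(a)=a^2$ and $\psi=0$, both $0$ and $\max\{t-x,0\}$ are Lipschitz solutions on the open half-line. The uniqueness of $f$ on $\C$ holds among all Lipschitz functions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BE} M.~Bardi and L.~C. Evans. On Hopf's formulas for solutions of Hamilton--Jacobi equations. \textit{Nonlinear Anal.}, 8:1373--1381, 1984.

\bibitem{BM} J.~Boursier and J.-C. Mourrat. Free energy of non-convex multi-species Ising spin glasses with external fields. arXiv:2610.18350.

\bibitem{C} H.-B. Chen. Envelope representation of Hamilton--Jacobi equations from spin glasses. arXiv:2412.20610.

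\bibitem{CHI} H.-B. Chen, F.-H. Ho, and V.~Issa. A formula for the free energy of non-convex vector spin glasses. arXiv:2610.18744.

\bibitem{CIM} H.-B. Chen, V.~Issa, and J.-C. Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv:2606.16636.

\bibitem{CX} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations from mean-field spin glasses. arXiv:2201.12732.

\bibitem{CXcone} H.-B. Chen and J.~Xia. Hamilton--Jacobi equations with monotone nonlinearities on convex cones. arXiv:2206.12537.

\bibitem{CL85} M.~G. Crandall and P.-L. Lions. Hamilton--Jacobi equations in infinite dimensions I. Uniqueness of viscosity solutions. \textit{J. Funct. Anal.}, 62:379--396, 1985.

\bibitem{CL86} M.~G. Crandall and P.-L. Lions. On existence and uniqueness of solutions of Hamilton--Jacobi equations. \textit{Nonlinear Anal.}, 10:353--370, 1986.

\bibitem{CN} M.~G. Crandall and R.~Newcomb. Viscosity solutions of Hamilton--Jacobi equations at the boundary. \textit{Proc. Amer. Math. Soc.}, 94:283--290, 1985.

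\bibitem{DM} T.~Dominguez and J.-C. Mourrat. Infinite-dimensional Hamilton--Jacobi equations for statistical inference on sparse graphs. arXiv:2209.04516.

\bibitem{DMbook} T.~Dominguez and J.-C. Mourrat. \textit{Statistical mechanics of mean-field disordered systems: a Hamilton--Jacobi approach}. EMS Press, 2024. arXiv:2311.08976.

\bibitem{McS} E.~J. McShane. Extension of range of functions. \textit{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{M21} J.-C. Mourrat. Nonconvex interactions in mean-field spin glasses. \textit{Probab. Math. Phys.}, 2:281--339, 2021.

\bibitem{M22} J.-C. Mourrat. The Parisi formula is a Hamilton--Jacobi equation in Wasserstein space. \textit{Canad. J. Math.}, 74:607--629, 2022.

\bibitem{M23} J.-C. Mourrat. Free energy upper bound for mean-field vector spin glasses. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 59:1143--1182, 2023.

\bibitem{Sou} P.~E. Souganidis. A remark about viscosity solutions of Hamilton--Jacobi equations at the boundary. \textit{Proc. Amer. Math. Soc.}, 96:323--329, 1986.

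\bibitem{St} C.~Stegall. Optimization of functions on certain subsets of Banach spaces. \textit{Math. Ann.}, 236:171--176, 1978.

\end{thebibliography}

\end{document}
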